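\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}
\def\cG{{\cal G}}
\def\NP{{\sf NP}}

\begin{document}

\title{Pebbling in $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pebbling step takes two pebbles off a vertex and puts one on a neighbor. The pebbling number of a graph is the least $t$ such that every configuration of $t$ pebbles can reach every vertex by such steps.

Alc\'on, Gutierrez, and Hurlbert proved that the pebbling number of a split graph can be computed in polynomial time. They conjectured the same for chordal graphs and for graphs of any fixed diameter.

We find the exact extent of their theorem among classes defined by one forbidden induced subgraph $H$. The pebbling number of an $H$-free graph can be computed in polynomial time if $H$ is an induced subgraph of $P_6+sP_2$ for some $s$, and the problem is \NP-hard for every other $H$. It is also \NP-hard for chordal graphs of diameter three, so both conjectures fail unless ${\sf P}=\NP$, as does the later conjecture for pyramid-free chordal graphs. For split graphs we lower the running time to linear, and show that the solvability of a given configuration can be decided in polynomial time.
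\end{abstract}

\section{Introduction}\label{Intro}

A {\it configuration} $C$ on a connected graph $G$ with $n$ vertices places $C(v)\ge0$ pebbles on each vertex $v$. Its {\it size} $|C|$ is the total number of pebbles. A {\it step} $u\to w$ removes two pebbles from $u$ and adds one to the neighbor $w$. We call $C$ {\it $r$-solvable} if some sequence of steps puts a pebble on the {\it root} $r$. The least $t$ for which all configurations of size $t$ are $r$-solvable is $\pi(G,r)$, and the {\it pebbling number} is $\pi(G)=\max_r\pi(G,r)$. A graph is {\it Class $0$} if $\pi(G)=n$.

Deciding solvability is \NP-complete \cite{MC,Wat}, even in diameter two \cite{CLST}, and deciding whether $\pi(G)\le k$ is $\Pi_2^{\sf P}$-complete \cite{MC}. On the positive side, $\pi$ can be computed in polynomial time for trees \cite{BCCMW,Chu} and for graphs of diameter two \cite{CHH,HHH,PSV}. In larger fixed diameter there are upper bounds linear in $n$ \cite{Pos,PSY}.

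A graph is {\it split} if its vertices can be divided into a clique and an independent set. Such graphs are chordal and have diameter at most three. Alc\'on, Gutierrez, and Hurlbert \cite{AGH} found a formula for their pebbling numbers and evaluated it in $O(n^{1.41})$ time. They asked whether solvability on split graphs is polynomial, and conjectured that $\pi$ is polynomial on chordal graphs and on graphs of fixed diameter. Semi-2-trees \cite{AGH2} and powers of paths \cite{AH} have been handled since. In \cite{AH} the chordal conjecture was restricted to graphs with no induced {\it pyramid}, a 6-cycle with a triangle on alternate vertices; this version is listed as open in \cite{ABBH}.

Write $P_t$ for the path on $t$ vertices and $+$ for disjoint union. A graph is {\it $H$-free} if it has no induced copy of $H$. Split graphs are $2P_2$-free, so it is natural to ask which graphs $H$ allow a polynomial algorithm. Our main result, Theorem~\ref{dichotomy}, answers this for every $H$: unless ${\sf P}=\NP$, they are exactly the induced subgraphs of the graphs $P_6+sP_2$. In particular the polynomiality theorem of \cite{AGH} extends to all $P_6$-free graphs, chordal or not. Theorem~\ref{chordal} shows that all three conjectures above are false unless ${\sf P}=\NP$. In particular, two is the largest diameter for which the problem is polynomial.

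A vertex is {\it empty}, {\it occupied}, or {\it big} if it has no pebble, at least one, or at least two. We write $u\sim w$ for adjacency, $N(Q)$ for the set of vertices outside $Q$ with a neighbor in $Q$, and $N[Q]=Q\cup N(Q)$. Two pebbles on one end of a path with occupied interior can be turned into one on the other end; this is called {\it sliding}. We twice use the fact that the vertices of a digraph with outdegrees at most $\Delta$ can be divided into $2\Delta+1$ independent sets.

Section~\ref{Trees} gives a normal form for solutions and answers the solvability question. Section~\ref{Extremal} describes extremal configurations on $(P_6+sP_2)$-free graphs. The description is refined in Sections~\ref{NoP6} and~\ref{WithP6}, according to whether an induced $P_6$ is present. Section~\ref{Algo} contains the algorithms, Section~\ref{Hard} the reductions, and Section~\ref{Remarks} some open problems.

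\section{Solution Trees}\label{Trees}

The tool of this section is a tree form of the No-Cycle Lemma of Moews \cite{Moe}. It is close to the Tidy Lemma of \cite{AH}, which routes the pebble that reaches the root along an induced path.

Suppose that $r$ is empty. A {\it solution tree} is a rooted tree whose nodes are steps and whose top step ends at $r$. A step $u\to w$ has {\it source} $u$ and consumes two pebbles on $u$. These are the pebbles produced by its children together with pebbles of $C$, and no pebble of $C$ is consumed twice. Thus a leaf consumes two pebbles of $C$ from one vertex. Tracing back the pebble that arrives at $r$ shows that $C$ is $r$-solvable if and only if it has a solution tree.

The {\it chain} of a step is the sequence $u_k\to\cdots\to u_0=r$ formed by that step and its ancestors. The tree is {\it reduced} if $u_k,\ldots,u_0$ is an induced path for every chain.

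\begin{lem}\label{reduce}
Every solution tree can be made reduced by deleting steps and changing the destinations of steps. The surviving steps keep their sources and consume the same pebbles of $C$.
\end{lem}

\begin{proof}
If the tree is not reduced, then some chain has $u_j\sim u_i$ with $j\ge i+2$. Indeed, if $u_j=u_i$ with $1\le i<j$ then $u_j\sim u_{i-1}$. If $u_j=r$ with $j\ge1$, then the step from $u_j$ has a child, and the source of this child is adjacent to $u_0$.

Redirect the step from $u_j$ to end at $u_i$. Put it, with its descendants, in place of the step $u_{i+1}\to u_i$ and its descendants. The number of steps drops, so the process terminates.
\end{proof}

\begin{cor}\label{solv}
If no induced path of $G$ has more than $\ell$ vertices, then a reduced solution tree has fewer than $2^{\ell-1}$ steps. Hence, for fixed $\ell$, solvability can be decided in polynomial time. In particular, every solvable configuration on a split graph can be solved in at most seven steps.
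\end{cor}

\begin{proof}
Each chain has at most $\ell-1$ steps and each step has at most two children. We can try all such trees. For split graphs take $\ell=4$.
\end{proof}

The next lemma isolates the familiar gain of one pebble at a cut vertex.

\begin{lem}\label{pendant}
Let $Q$ be a component of $G-a$ with $r\notin Q\cup\{a\}$, and let $C$ equal $1$ on $Q\cup\{a\}$. Form $C'$ by removing the pebble from $a$ and adding two pebbles to one vertex of $Q$. Then $C$ is $r$-solvable if and only if $C'$ is.
\end{lem}

\begin{proof}
We may assume that $r$ is empty. In a reduced tree, every step with source in $Q$ lies in a subtree headed by a step from $Q$ to $a$, and all sources of that subtree are in $Q$. Each such subtree has a leaf, so there is none for $C$ and at most one for $C'$. Thus both configurations use $Q\cup\{a\}$ only to supply one pebble on $a$, and both can supply it.
\end{proof}

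An {\it end-block} is a block that contains exactly one cut vertex of $G$. Let $\xi(C)$ be the number of cut vertices lying in an end-block on which $C$ is identically $1$. End-blocks with different cut vertices are disjoint, so repeated use of Lemma~\ref{pendant} gives the following.

\begin{cor}\label{boost}
If $C$ is $r$-unsolvable then $\pi(G,r)\ge|C|+\xi(C)+1$. \qed
\end{cor}

\section{Extremal Configurations}\label{Extremal}

In Sections~\ref{Extremal}--\ref{WithP6} we fix $s\ge1$, a connected $(P_6+sP_2)$-free graph $G$, and a root $r$. A quantity is {\it bounded} if it is at most a function of $s$. Induced paths of $G$ have at most $\ell=3s+5$ vertices. Put $m=2^\ell$. Then reduced trees have fewer than $m$ steps, and an $r$-unsolvable configuration cannot put $m$ pebbles on any vertex.

A {\it link} is either a single vertex with at least four pebbles, or an induced path that joins two big vertices and has at most one empty vertex. Using only its own pebbles, a link can put two pebbles on any one of its vertices. It can also put two on any vertex adjacent to all of its vertices.

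\begin{lem}\label{links}
In an $r$-unsolvable configuration, every family of disjoint links has bounded size.
\end{lem}

\begin{proof}
Let $f_j$ be the largest number of links of the family within distance $j$ of a single vertex. A link within distance $1$ of $h$ can put a pebble on $h$, so $f_1<m$. Since $G$ has diameter less than $\ell$, it suffices to bound $f_j$ in terms of $f=f_{j-1}$.

Consider the links $L_i$ at distance exactly $j\ge2$ from $h$. For each we seek an induced path $h,b_i,c_i,d_i$ with $c_i$ and $d_i$ within distance $j-2$ of $L_i$. If $j\ge3$, take the beginning of a shortest path from $h$ to $L_i$. If $j=2$, let $b_i$ be a neighbor of $h$ with a neighbor in $L_i$. If $b_i$ is adjacent to all of $L_i$, then $L_i$ can put a pebble on $h$; we discard these links, of which there are fewer than $m$. Otherwise $L_i$ has an edge $c_id_i$ with $b_i\sim c_i$ and $b_i\not\sim d_i$.

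For $i\ne k$, draw an arc from $i$ to $k$ if one of $b_i,c_i,d_i$ is within distance $j-1$ of $L_k$. Outdegrees are at most $3f$. If more than $(s+2)(6f+1)$ links remain, then some $s+2$ indices, say $1,\ldots,s+2$, span no arc. Their triples $\{b_i,c_i,d_i\}$ are disjoint, and every edge between two triples has the form $b_ib_k$. So one of
$$d_1,c_1,b_1,b_2,c_2,d_2\qquad\mbox{and}\qquad d_1,c_1,b_1,h,b_2,c_2$$
is an induced $P_6$. Together with the edges $c_kd_k$ for $3\le k\le s+2$, it induces $P_6+sP_2$. Hence $f_j\le f+m+(s+2)(6f+1)$.
\end{proof}

A {\it cell} of a configuration is a set $N[Q]$ such that $Q$ is connected, one vertex of $Q$ has three pebbles, its other vertices have one each, and $N(Q)$ consists of two empty vertices. We call $Q$ the {\it core} and the two empty vertices the {\it ports}. A cell can put a pebble on either port. To {\it reset} a set is to give each of its vertices exactly one pebble. Resetting a cell does not change the size of the configuration.

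\begin{thm}\label{structure}
There are an $r$-unsolvable configuration $C$, a bounded set $T$ containing $r$, and a family $\cG$ of cells, disjoint from each other and from $T$, such that
\begin{enumerate}
\item $\pi(G,r)=|C|+\xi(C)+1$;
\item every vertex outside $T$ and the cells of $\cG$ has exactly one pebble; and
\item resetting any one cell of $\cG$ makes $C$ $r$-solvable.
\end{enumerate}
\end{thm}

\begin{proof}
Start with an $r$-unsolvable $C$ of maximum size. Let $U$ be the union of a maximal family of disjoint links, so that $|U|$ is bounded. In the subgraph induced by the occupied vertices outside $U$, consider the components $Q$ that contain a big vertex. Since $G-U$ contains no link, each $Q$ has just one big vertex $v_Q$, we have $C(v_Q)\le3$, and no vertex outside $U$ is adjacent to two of these components. Each vertex of $U$ is adjacent to fewer than $m$ of them.

Call $Q$ {\it plain} if it has no neighbor in $U$. For plain $Q$, the set $N(Q)$ consists of one or more empty vertices other than $r$, and the sets $N[Q]$ are pairwise disjoint. At most $(m+1)|U|$ big vertices lie outside the plain components, so they hold a bounded number $c_0$ of pebbles.

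Let $p$ be the number of plain $Q$ with $|N(Q)|=1$. For each of these, $N[Q]$ contains an end-block. Corollary~\ref{boost}, applied to the configuration with one pebble on every vertex except $r$, gives $|C|\ge n-1+p$. Let $z$ count the empty vertices adjacent to no plain component. Then
$$n-1+p\le|C|\le n+c_0-z+\sum_{Q\ \rm plain}\bigl(C(v_Q)-1-|N(Q)|\bigr).$$
With $\delta(Q)=3-C(v_Q)+\max\{|N(Q)|-2,0\}\ge0$, this reads
$$z+\sum_{Q\ \rm plain}\delta(Q)\le c_0+1.$$
So $z$ is bounded, as are the number of plain $Q$ with $\delta(Q)>0$ and the number of their neighbors. Let $T$ consist of the vertices $v$ with $C(v)\ne1$ that lie in no $N[Q]$ with $Q$ plain and $\delta(Q)=0$. Then $T$ is bounded and contains $r$.

Now reset each $N[Q]$ with $Q$ plain, $\delta(Q)=0$, and $|N(Q)|=1$. By Lemma~\ref{pendant} the configuration remains unsolvable. Each reset loses one pebble and provides its own cut vertex counted by $\xi$, so afterwards $|C|+\xi(C)+1\ge\pi(G,r)$. Let $\cG$ consist of the remaining sets $N[Q]$ with $Q$ plain and $\delta(Q)=0$; these are cells. As long as some cell can be reset without making $C$ solvable, reset it and remove it from $\cG$. This lowers neither $|C|$ nor $\xi(C)$. Corollary~\ref{boost} gives the equality in part~1.
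\end{proof}

Fix $C$, $T$, and $\cG$ as in Theorem~\ref{structure}. From now on, ``cell'' means a member of $\cG$. The {\it atoms} are the cells and the single vertices outside $T$ and the cells. A set is {\it closed} if it is the union of $T$ and some atoms.

Let $Y$ be closed. A {\it $Y$-path} is a path with both ends in $Y$ whose interior is nonempty and disjoint from $Y$. It is {\it free} if its interior does not contain both ports of a cell. A free path meets no core, and each of its interior vertices has a pebble or can get one from its cell. So we can slide along it, using only the atoms that its interior meets.

A step of a solution tree is {\it outer} if its source is not in $Y$. A {\it piece} is a maximal connected set of outer steps. Its top step ends at a vertex of $Y$, the {\it end} of the piece. The children of its steps that are not outer are its {\it inputs}.

\section{Graphs Without an Induced $P_6$}\label{NoP6}

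In this section $G$ is $P_6$-free.

\begin{lem}\label{five}
Let $Y$ be closed, and let $R_1,\ldots,R_5$ be induced $Y$-paths from $x$ to $x'$ whose interiors meet pairwise disjoint sets of atoms. Then their vertices include those of a free $Y$-path from $x$ to $x'$.
\end{lem}

\begin{proof}
Suppose not. Then the interior of each $R_i$ contains both ports of a cell, and so has two or three vertices. Let $u_i$ and $w_i$ be the first and the last. They have neighbors in $Y$, so they lie in no core. For $i\ne j$ we have $u_i\not\sim w_j$, since otherwise $x,u_i,w_j,x'$ is free. If $u_i$ is a port, let $p_i$ be a neighbor of it in the core of its cell, and define $q_i$ from $w_i$ in the same way. Neither $p_i$ nor $q_i$ has a neighbor on $R_j$ for $j\ne i$.

Suppose first that $R_1,R_2,R_3$ have two interior vertices each. If $u_i\not\sim u_j$ for two of them, then $p_i,u_i,x,u_j,w_j,x'$ is an induced $P_6$. So $u_1,u_2,u_3$ are pairwise adjacent, and by symmetry so are $w_1,w_2,w_3$. But then $p_1,u_1,u_2,w_2,w_3,q_3$ is an induced $P_6$.

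Otherwise three of the paths have an interior $u_i,y_i,w_i$. By symmetry we may assume that $u_i$ is one of the two ports for $i=1,2$. If $u_1\not\sim y_2$, then one of
$$p_1,u_1,u_2,y_2,w_2,x'\qquad\mbox{and}\qquad p_1,u_1,x,u_2,y_2,w_2$$
is an induced $P_6$. So $u_1\sim y_2$. Now $y_2$ and $w_2$ are not the two ports of a cell, since one of them is paired with $u_2$. Hence $x,u_1,y_2,w_2,x'$ is free, a contradiction.
\end{proof}

\begin{thm}\label{fewcells}
If $G$ is $P_6$-free then $|\cG|$ is bounded.
\end{thm}

\begin{proof}
Put $Y_0=T$. For each pair of nonadjacent vertices of $Y_j$ joined by a $Y_j$-path, choose a shortest one. Form $Y_{j+1}$ by adding to $Y_j$ the atoms that these paths meet. Core vertices of $Y_j$ have no neighbor outside $Y_j$, so $Y_{5m^2}$ contains a bounded number of atoms. Suppose that some cell $g$ lies outside it, and let $\sigma$ be a reduced solution tree for $C$ with $g$ reset. As $\sigma$ has fewer than $m$ steps, there is $j\le5m^2-5m$ such that $\sigma$ has no source in $Y_{j+5m}-Y_j$. Take $Y=Y_j$.

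We claim that every piece has an input. Suppose that some piece has none. Its top step ends in $Y$, so the source of that step is not in the core of a cell other than $g$. Take a lowest step of the piece whose source is in no such core. This source starts with at most one pebble, so the step has a child, which comes from a core. Hence the source is an empty port and the step has two children. Each heads a subtree inside the same core, and the two subtrees have leaves. This requires four pebbles on the big vertex of the core, which proves the claim.

Working from the top down, replace each piece by a formal step from the source $x$ of one of its inputs to its end $x'$. Keep the descendants of that input, and delete the other inputs with their descendants. The result reaches $r$ using only pebbles of $C$ on $Y$ and fewer than $m$ formal steps.

Each such pair $x,x'$ is joined by an induced $Y_{j+5m}$-path, namely part of a chain of $\sigma$. So each of the $5m$ stages after $Y_j$ adds the atoms of an induced path from $x$ to $x'$. Allot five stages to each formal step. Lemma~\ref{five} gives a free path within the atoms of those stages, and sliding along it carries out the step. Thus $C$ is $r$-solvable, a contradiction.
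\end{proof}

\section{Graphs With an Induced $P_6$}\label{WithP6}

Now suppose that $G$ contains an induced $P_6$. We can no longer bound $|\cG|$, but we will show that a bounded amount of information determines the cells.

The $P_6$ meets at most six cells. Fewer than $s$ of the other cells have an edge in their core, since $G$ is $(P_6+sP_2)$-free. For every cell whose core has an edge, move its big vertex and its ports into $T$, and remove it from $\cG$. Now every cell consists of a {\it middle} vertex of degree two and its two neighbors, which we call {\it partners}.

Let $C^*$ be $C$ with all cells reset. A solution tree for $C^*$ {\it violates} a cell if it consumes the pebbles on both ports. Every such tree violates some cell, because $C$ can supply one pebble on the middle vertex and one on a chosen port of each cell.

On the other hand, for each cell $g$ there is a tree that violates only $g$; we call it a {\it $g$-tree}. To see this, take a solution of $C$ with $g$ reset. In each other cell, move the first step from the middle vertex to the start of the solution, or discard two pebbles from that vertex if there is no such step. The remaining steps solve $r$ from a part of $C^*$ that has at most one occupied port in each cell other than $g$.

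Reducing a $g$-tree gives a $g$-tree. In a reduced tree for $C^*$, a middle vertex can occur on a chain as a source only immediately between its two ports, unless the chain starts there; in that case a child of the step has a port as its source.

We use the following theorem of van 't Hof and Paulusma \cite{HP}: every connected $P_6$-free graph with at least two vertices has a dominating subgraph that is an induced 6-cycle or a (not necessarily induced) complete bipartite graph.

\begin{lem}\label{dom}
Let $x$ be a vertex and $Z$ a set of ports. For each $z\in Z$ let $R_z$ be a path from $x$ to $z$ that has at most $m+2$ vertices and meets the cell of $z$ only in $z$. Then there is a bounded set $Z_0\subseteq Z$ such that every $z\in Z-Z_0$ has a neighbor on $R_w$ for some $w\in Z_0$.
\end{lem}

\begin{proof}
Draw an arc from $z$ to $w\ne z$ if $R_z$ meets the cell of $w$. Outdegrees are bounded, so $Z$ splits into a bounded number of independent sets, which we may treat separately. Thus we assume that there are no arcs. Let $v_z$ be the middle vertex of the cell of $z$, and let $F$ be the subgraph induced by all the sets $R_z\cup\{v_z\}$. Then $F$ is connected and each $v_z$ is a leaf of $F$.

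If $F$ is $P_6$-free, let $D$ be the dominating subgraph given by \cite{HP}. It contains $Z$, because the $v_z$ are leaves, and it is dominated by at most six of its own vertices. Choose $Z_0$ with $|Z_0|\le6$ so that the sets $R_w\cup\{v_w\}$, $w\in Z_0$, cover these vertices.

Otherwise choose $Z_1$ with $|Z_1|\le6$ so that the sets $R_w\cup\{v_w\}$, $w\in Z_1$, cover an induced $P_6$. Among the members of $Z-Z_1$ with no neighbor on these paths, take a maximal independent set $Z_2$. The $P_6$ and the edges $zv_z$, $z\in Z_2$, induce $P_6+|Z_2|P_2$. So $|Z_2|<s$, and $Z_0=Z_1\cup Z_2$ works.
\end{proof}

Let $Y$ be closed. A {\it fragment} is a tree of outer steps that violates no cell and is built like a solution tree for $C^*$, with two differences. It may end at any vertex, and some of the pebbles it consumes are left to be supplied from outside. Each of these pebbles carries a {\it mark}, which is a vertex of $Y$ adjacent to the vertex where the pebble is needed. The multiset of marks is the {\it type} of the fragment. It is nonempty, since $C^*$ has no big vertex outside $Y$.

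An {\it open fragment} is defined in the same way, except that exactly one of the pebbles to be supplied has no mark. It {\it accepts} at the vertex where that pebble is needed, and its type may be empty. A fragment of either kind is {\it small} if it has at most $m$ steps, and {\it avoids} a cell if it has no source there.

\begin{lem}\label{closure}
For every bounded closed set $Y$ there is a bounded closed set $Y^+\supseteq Y$ with the following properties, where ``new'' means that all sources lie in $Y^+-Y$.
\begin{enumerate}
\item[(a)] If a small fragment of type $\tau$ ends at $x'\in Y$, then so does a new fragment of type $\tau$.
\item[(b)] Suppose that a small fragment of type $\tau$ ends at a port $z\notin Y^+$ and avoids its cell. Then $z$ is adjacent to a member of $\tau$, or a new fragment with type contained in $\tau$ ends at $z$.
\item[(c)] Suppose that a small open fragment of type $\tau$ ends at $x'\in Y$, accepts at a neighbor of a port $z\notin Y^+$, and avoids the cell of $z$. Then $z\sim x'$, or a new open fragment with type contained in $\tau$ ends at $x'$ and accepts at a neighbor of $z$.
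\end{enumerate}
\end{lem}

\begin{proof}
There are boundedly many choices of $\tau$ and $x'$, and for each we add boundedly many atoms. For (a), add the atoms containing the sources of one such fragment.

For (b), fix $x\in\tau$. Let $Z$ be the set of ports $z\notin Y$ for which such a fragment exists, and choose one, $\Phi_z$, for each. Following $\Phi_z$ upward from a pebble marked $x$ gives a walk, and hence a path $R_z$, from $x$ to $z$. Apply Lemma~\ref{dom}, and add the atoms containing $w$ and the sources of $\Phi_w$ for all $w\in Z_0$. Any $z\in Z-Y^+$ now has a neighbor $y$ on some $R_w$ with $w\in Z_0$.

If $y=x$ we are done. If $y$ is a source of $\Phi_w$, redirect a step from $y$ to end at $z$, and keep only that step and its descendants. If $y=w$, append to $\Phi_w$ the step $w\to z$, using the pebble on $w$. This violates no cell, because $\Phi_w$ avoids the cell of $w$.

For (c), define $Z$ and $\Phi_z$ analogously. Obtain a path $R_z$ from $x'$ to $z$ by following $\Phi_z$ down to its unmarked pebble, and add atoms as before. Again $z\in Z-Y^+$ has a neighbor $y$ on some $R_w$. If $y=x'$ we are done. If $y$ is a source on the way down $\Phi_w$, accept at $y$ in place of the pebble that came up that way, and delete the steps that produced it. If $y=w$, supply the unmarked pebble of $\Phi_w$ by a step from $w$, which consumes the pebble on $w$ and one accepted pebble.
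\end{proof}

Call a pair $(x,x')$ of vertices of a closed set $Y$ {\it decisive} for $Y$ if the restriction of $C$ to $G[Y]$ can reach $r$ when one formal step from $x$ to $x'$ is allowed. Since $C$ is unsolvable, $x$ and $x'$ are then distinct and nonadjacent, and no free $Y$-path joins them. The pair remains decisive for every larger closed set.

\begin{thm}\label{decisive}
There is a bounded closed set $Y$ such that
\begin{enumerate}
\item every cell outside $Y$ has ports $a\sim x$ and $b\sim x'$ for some pair $(x,x')$ decisive for $Y$; and
\item for all but boundedly many of these cells, there is an induced $Y$-path $x,a,\ldots,b,x'$ whose interior contains no other port.
\end{enumerate}
\end{thm}

\begin{proof}
Put $Y_0=T$ and $Y_{j+1}=Y_j^+$. We show that $Y_m$ works. Let $g$ be a cell outside $Y_m$, and let $\mu_j$ be the least number of steps with source outside $Y_j$ in a $g$-tree. Since $m>\mu_0\ge\mu_1\ge\cdots$, we have $\mu_j=\mu_{j+1}$ for some $j<m$. Let $\sigma$ be a reduced $g$-tree attaining $\mu_j$. Outer steps, pieces, and fragments will refer to $Y_j$. As $\mu_{j+1}=\mu_j$, no source of $\sigma$ lies in $Y_{j+1}-Y_j$.

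Regard the inputs as supplying pebbles marked by their sources. We claim that
\begin{quote}
$(*)$ no nonempty set of outer steps of $\sigma$ forms a fragment, or open fragment, that satisfies a hypothesis of Lemma~\ref{closure}, where in (c) the unmarked pebble comes from a step with source $z$.
\end{quote}
Otherwise, replace these steps by the new fragment or the direct adjacency that the lemma provides. Redirect the steps that are needed to supply it, and delete the other inputs with their descendants. The new steps use atoms that $\sigma$ does not use, so the result violates no cell except $g$. It is therefore a $g$-tree with fewer than $\mu_{j+1}$ steps from outside $Y_{j+1}$, a contradiction.

By $(*)$ and part (a), every piece consumes the pebbles on both ports of $g$. Hence there is exactly one piece.

Suppose that some outer step has two outer children. Take the highest such step, with source $z$. Every other outer step is its ancestor or its descendant, and so has a different source. Thus the pebble on $z$ is unused, and we can use it in place of either child and its descendants. The resulting tree has fewer outer steps, so it violates a cell other than $g$. Therefore $z$ is a port, and the pebble on its partner is consumed outside the deleted branch. This holds for both branches, so the partner is the source of an ancestor. As $\sigma$ is reduced, both branches avoid the cell of $z$. One of them does not violate $g$, and its outer steps contradict $(*)$ through part (b).

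So the piece has the form $y_1\to\cdots\to y_k\to x'$. Let $a=y_p$ and $b=y_q$, with $p<q$, be the ports of $g$. If $2\le i\le q$ and $y_i$ is a port, then its partner is among $y_1,\ldots,y_{i-1}$; otherwise the steps from these vertices contradict $(*)$ through part (b). It follows that $p=1$. It also follows that no $y_i$ with $1<i<q$ is a port, since the first such port would have to be the partner of $a$. Finally $q=k$, since otherwise the steps from $y_{q+1},\ldots,y_k$ contradict $(*)$ through part (c).

Let $x$ be the source of the input to $a$. Replace that input and the piece by a formal step from $x$ to $x'$, and delete the other inputs with their descendants. The resulting tree lies in $Y_j$ and violates no cell, so $(x,x')$ is decisive for $Y_j$. This proves part~1. We also have an induced $Y_j$-path $R_g=x,a,\ldots,b,x'$ with no other port in its interior.

Suppose that two cells $g\ne g'$ give the same triple $(j,x,x')$ and that $R_g$ and $R_{g'}$ share an interior vertex. Following $R_g$ to that vertex and $R_{g'}$ onward gives a walk that contains a free $Y_j$-path from $x$ to $x'$, which is impossible. Hence at most $m|Y_m|^3$ of the paths $R_g$ have an interior vertex in $Y_m$. This proves part~2.
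\end{proof}

\section{Algorithms}\label{Algo}

\begin{thm}\label{poly}
For every fixed $s$, the numbers $\pi(G,r)$ and $\pi(G)$ can be computed in polynomial time for $(P_6+sP_2)$-free graphs $G$.
\end{thm}

\begin{proof}
For each root we list polynomially many candidate configurations $C'$ and test them by Corollary~\ref{solv}. We return the largest value of $|C'|+\xi(C')+1$ over the unsolvable candidates. By Corollary~\ref{boost}, this is correct provided that the list includes the configuration $C$ of Theorem~\ref{structure}, up to an automorphism fixing $r$.

If $G$ is $P_6$-free, then by Theorem~\ref{fewcells} the configuration $C$ differs from $1$ on a bounded set, and all its values are less than $m$. We list all such configurations.

Otherwise we try every choice of the following bounded data: the set $Y$ of Theorem~\ref{decisive}, the values of $C$ on $Y$, and the list $L$ of the pairs of ports of the exceptional cells in part~2. The decisive pairs can be computed from this data. Call a $Y$-path {\it unblocked} if it has at most $\ell$ vertices, joins a decisive pair, and has no pair from $L$ in its interior. While there is an unblocked path, take a shortest one and add to $L$ the pair formed by its first and last interior vertices.

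When this stops, choose for each pair in $L$ a vertex outside $Y$ whose neighborhood is that pair. Put three pebbles on each chosen vertex, none on the vertices of the pairs, and one on every other vertex outside $Y$. If any of these instructions cannot be carried out, discard the choice of data. Each choice takes polynomial time.

For the correct data, we claim that $L$ only ever contains pairs of ports of cells outside $Y$. A shortest unblocked path $R$ is not free, so its interior contains the ports $a,b$ of a cell not yet listed. By part~1 of Theorem~\ref{decisive}, the subpath of $R$ between $a$ and $b$ is the interior of an unblocked path. As $R$ is shortest, $a$ and $b$ are its first and last interior vertices, which proves the claim. By part~2, the process does not stop until every cell outside $Y$ is listed. Two vertices outside $Y$ with the same neighborhood are exchanged by an automorphism fixing all other vertices, so the candidate is $C$ up to an automorphism fixing $r$.
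\end{proof}

For split graphs we can do much better by using the formula of \cite[Theorems 2, 3, and 16]{AGH}. Let $G$ be split, with independent set $S$ and with $k$ cut vertices. The formula is as follows, where a least degree is $\infty$ if there is no such vertex.
\begin{enumerate}
\item If $k\ge2$ then $\pi(G)=n+k+2$.
\item If $k=1$ then $\pi(G)=\max\{n+1,n+5-\delta\}$, where $\delta$ is the least degree of a vertex of $S$ not adjacent to the cut vertex.
\item If $k=0$, let $\Gamma$ be the simple graph whose edges are the neighborhoods of the degree two vertices of $S$. Let $\delta$ be the least degree of a vertex of $S$ whose neighborhood misses some edge of $\Gamma$. If $\delta\le3$ then $\pi(G)=n+4-\delta$. Otherwise $\pi(G)$ is $n+1$ if $\Gamma$ has a triangle, and $n$ if it has none.
\end{enumerate}
The exponent $1.41$ in \cite{AGH} comes from the search for a triangle in $\Gamma$. That search can be avoided.

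\begin{thm}\label{linear}
The pebbling number of a split graph can be computed in linear time. If the degrees are given along with the adjacency lists, then $O(n)$ time suffices.
\end{thm}

\begin{proof}
The split partition can be read from the sorted degrees \cite{HS}. For $n\ge3$ the cut vertices are the neighbors of the leaves, so the first two cases take $O(n)$ time. In the third case, build $\Gamma$ by bucket sorting. If $\Gamma$ has two disjoint edges then $\delta=2$. If not, its edges form a star or a triangle, and we can tell which situation holds from its degrees. It remains to test the degree three vertices of $S$. A set of three vertices that misses some edge of a star misses one of any four fixed edges of that star. So each vertex needs to be compared with at most four edges.
\end{proof}

\section{Hardness}\label{Hard}

Computing the independence number $\alpha(F)$ is \NP-hard for graphs $F$ of maximum degree three \cite{GJS}. Subdividing an edge twice raises $\alpha$ by one \cite{Pol}, so we may assume that $F$ is triangle-free. For $u\in V(F)$, let $B_u$ be the set of edges at $u$, padded to size three with elements private to $u$. Put $B=\bigcup_uB_u$. Then distinct $u$ and $w$ are adjacent exactly when $B_u$ meets $B_w$.

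We build four graphs $G$. Each contains $B$, a vertex $h$ adjacent to all of $B$, and a {\it gadget} $D_u$ for each $u\in V(F)$. The set $B$ is a clique except in (II).
\begin{enumerate}
\item[(I)] $D_u$ is an edge $ty$, with $t$ adjacent to all of $B_u$.
\item[(II)] The same as (I), but with $B$ independent.
\item[(III)] Write $B_u=\{b_1,b_2,b_3\}$. Then $D_u=\{x_1,x_2,x_3,p,q\}$, where $x_i\sim b_i$, the vertex $p$ is adjacent to $x_1,x_2,b_1,b_2,q$, and $q$ is adjacent to $x_3,b_1,b_2,b_3$. For a fixed $d\ge3$, we also hang a path with $d-2$ edges from $h$.
\item[(IV)] $D_u$ consists of a triangle $\{z_{u,b}:b\in B_u\}$, a vertex $t$ adjacent to the whole triangle, and a leaf $y$ adjacent to $t$. We join $z_{u,b}$ to $b$, and to $z_{w,b}$ if $b$ is the edge $uw$.
\end{enumerate}

\begin{lem}\label{classes}
Graph {\rm (I)} is chordal, pyramid-free, and $2P_3$-free, with diameter at most $5$. Graph {\rm (II)} is bipartite. Graph {\rm (III)} is chordal of diameter $d$. Graph {\rm (IV)} is $K_{1,3}$-free.
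\end{lem}

\begin{proof}
Deleting the gadget vertices in the order $y,t$ or $x_1,x_2,x_3,p,q$ removes a simplicial vertex each time, so (I) and (III) are chordal. The diameters are immediate, and so is the claim for (II). In (I), every induced $P_3$ meets the clique $B$, which excludes $2P_3$. An induced pyramid in (I) would have its central triangle in $B$ and three vertices $t$ outside it, and these would correspond to a triangle of $F$. In (IV), every neighborhood is a union of two cliques.
\end{proof}

Given a configuration on $D_u$, allow only steps from $D_u$ to $D_u\cup B_u$. Call the configuration {\it quiet} if these steps cannot put two pebbles on any vertex of $B_u$. Let $S_u$ be the set of vertices of $B_u$ on which they can put one. The {\it value} of the configuration is its size minus $|S_u|$. Let $(\lambda,\gamma)$ be $(3,1)$ for (I) and (II), $(5,1)$ for (III), and $(7,5)$ for (IV).

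\begin{lem}\label{local}
A quiet configuration $C$ on $D_u$ has value at most $\lambda+\gamma$, and at most $\lambda$ if $S_u\ne B_u$.
\end{lem}

\begin{proof}
In (I) and (II), either $S_u=B_u$ and $|C|\le7$, or $S_u=\emptyset$ and $|C|\le3$.

In (III), no vertex has more than three pebbles, and no two big vertices have a common neighbor in $B_u$. If there are $j$ big vertices and $e$ empty ones, then $j\le|S_u|\le3$ and the value is at most $5+2j-e-|S_u|$. This settles the case $j=0$, and the case $j=2$ with $S_u=B_u$. Three cases remain.
\begin{itemize}
\item Let $j=1$. Either $|S_u|\ge2$, or the big vertex is some $x_i$ whose neighbor in $D_u$ is empty. The value is at most $5$.
\item Let $j=|S_u|=2$. The big vertices are two of the $x_i$. If they are $x_1$ and $x_2$, then a pebble on $p$ would let us put two on $b_2$, and a pebble on $q$ would let us reach $b_3$ through $p$ and $q$. If they are $x_i$ and $x_3$, then a pebble on $p$ or $q$ would let us reach $b_{3-i}$. So $e\ge2$ and the value is at most $5$.
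\item Let $j=3$. The big vertices are the $x_i$. A pebble on $p$ or $q$ would let us put two on $b_2$. So $e=2$ and the value is at most $6$.
\end{itemize}

In (IV), let $k$ be the number of pebbles that $t$ and $y$ can send to the triangle, so that $C(t)+C(y)\le4k+3$. Quietness gives $C(z_{u,b})+k\le3$ for each $b$. Hence $|C|\le k+12\le15$, and the value is at most $12$ when $S_u=B_u$. If $b\notin S_u$, then
$$k+C(z_{u,b})+\sum_{b'\ne b}\lfloor C(z_{u,b'})/2\rfloor\le1.$$
If $k=0$, the triangle holds at most four pebbles and $|C|\le7$. If $k=1$, each $z_{u,b'}$ holds at most one pebble, and $b'\in S_u$ if it holds one. In both cases the value is at most $7$.
\end{proof}

\begin{lem}\label{estimate}
Let $M=|B|+\lambda|V(F)|$. There is an integer $c$, depending only on $d$, such that all four graphs satisfy
$$M+\gamma\alpha(F)<\pi(G)\le M+\gamma\alpha(F)+c.$$
\end{lem}

\begin{proof}
For the lower bound, let $I$ be a maximum independent set of $F$. Put one pebble on each vertex of $B-\bigcup_{u\in I}B_u$, and load the gadgets as follows.
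\begin{center}
\begin{tabular}{l|l|l}
 & $u\in I$ & $u\notin I$\\ \hline
(I), (II) & $7$ on $y$ & $3$ on $y$\\
(III) & $3$ on each $x_i$ & $1$ on each vertex\\
(IV) & $15$ on $y$ & $7$ on $y$
\end{tabular}
\end{center}
The size is $M+\gamma|I|$. We show that this configuration is $h$-unsolvable.

In (I)--(III) the gadgets do not interact until some vertex of $B$ has two pebbles. Those with $u\notin I$ cannot reach $B$, so it suffices to check that the others are quiet. This is clear in (I) and (II). In (III), consider a reduced solution tree with target $b_i$ in the graph induced by $D_u\cup\{b_i\}$. If its top step were from $p$ or $q$, it would need four pebbles from a single $x_j$ or, when $i=3$, eight pebbles from $x_1$ and $x_2$. So it is the single step $x_i\to b_i$, which can be made only once.

In (IV), suppose that there is a reduced solution tree, with top step $b\to h$. No other source is in $B$. A step from $t$ to its triangle has only steps from $y$ as descendants, and so uses four pebbles from $y$. Thus $D_u$ has at most three such steps if $u\in I$, and at most one otherwise.

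If some step goes within a triangle, take a lowest one, with source $z_{u,b'}$. Its two children are steps from $z_{w,b'}$, where $b'=uw$. Their four children are steps from the vertex $t$ of $D_w$, which is impossible. So no step goes within a triangle, and both children of a step $z_{u,b}\to b$ are steps from $t$. Such a step requires $u\in I$ and can occur only once, and in that case $b$ starts empty. So $b$ never has two pebbles, a contradiction.

For the upper bound, let $C$ be $r$-unsolvable for some $r$. Every vertex is within distance $\rho=\max\{4,d\}$ of $h$. So $C$ cannot put $2^\rho$ pebbles on $h$, and it has fewer than $4^\rho$ pebbles on each vertex. For $b\in B$, let $W_b$ consist of $b$ and the at most two gadgets $D_u$ with $b\in B_u$. Then $|W_b|\le11$.

As long as the remaining pebbles on some $W_b$ can put two pebbles on $b$, remove all pebbles from $W_b$. Each batch removed could have put a pebble on $h$, so there are fewer than $2^\rho$ batches. Then empty $h$ and the hanging path. In all we have removed fewer than $c=(11\cdot2^\rho+d)4^\rho$ pebbles.

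In the configuration $C'$ that remains, every gadget is quiet and every vertex of $B$ has at most one pebble. The sets $S_u$ are pairwise disjoint and consist of empty vertices. So $|C'|$ is at most $|B|$ plus the sum of the values of the gadgets. The vertices $u$ with $S_u=B_u$ are independent in $F$, and Lemma~\ref{local} gives $|C'|\le M+\gamma\alpha(F)$.
\end{proof}

Given a graph $F_0$ and an integer $k$, let $F$ consist of $c$ disjoint copies of $F_0$. By Lemma~\ref{estimate},
$$\alpha(F_0)\ge k\quad\mbox{if and only if}\quad\pi(G)>M+\gamma ck.$$
So computing $\pi$ is \NP-hard on each of the four families. With Lemma~\ref{classes} we obtain the following.

\begin{thm}\label{chordal}
For every $d\ge3$, computing $\pi(G)$ is \NP-hard for chordal graphs of diameter $d$. It is also \NP-hard for pyramid-free chordal graphs of diameter at most $5$. \qed
\end{thm}

\begin{thm}\label{dichotomy}
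Let $H$ be a fixed graph. If $H$ is an induced subgraph of $P_6+sP_2$ for some $s$, then $\pi(G)$ can be computed in polynomial time for connected $H$-free graphs $G$. Otherwise the problem is \NP-hard.
\end{thm}

\begin{proof}
The first statement follows from Theorem~\ref{poly}. For the second, we name a family that is $H$-free. If $H$ has a triangle, use (II). If $H$ has a longer induced cycle, use (I). If $H$ is a forest with a vertex of degree at least three, use (IV). If $H$ contains an induced $2P_3$, use (I).

In the remaining case, $H$ is a disjoint union of paths, at most one of which has more than two vertices. That path has at most six vertices, since $P_7$ contains an induced $2P_3$. So $H$ is an induced subgraph of some $P_6+sP_2$.
\end{proof}

\section{Remarks}\label{Remarks}

In the graphs (III) with $d=3$, the clique $B\cup\{h\}$ is dominating and its removal leaves components with at most five vertices. A split graph has a dominating clique whose removal leaves single vertices. Hardness therefore sets in very close to the class studied in \cite{AGH}.

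The exponent in Theorem~\ref{poly} is enormous, even for $P_6$-free graphs, and we have not tried to reduce it. A formula like that of \cite{AGH} for $2P_2$-free graphs would be of interest.

The authors of \cite{AGH} also expected that Class~0 can be recognized in polynomial time among chordal graphs and among graphs of fixed diameter. Theorem~\ref{poly} gives such an algorithm for $(P_6+sP_2)$-free graphs. Our reductions do not decide the general question, since they ask about values of $\pi$ far above $n$.

\begin{prb}
Can Class $0$ graphs of diameter three be recognized in polynomial time?
\end{prb}

\begin{prb}
Can $\pi(G)$ be computed in polynomial time for interval graphs, or for pyramid-free chordal graphs of diameter at most four?
\end{prb}

\end{document}
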